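# Fiber-optic power limiter with provable protection against light injection of arbitrary waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a passive optical fuse in which a carbon-nanotube composite thread holds a mirror placed behind a delay line. Under three assumptions about its parts, we prove that it transmits bounded energy in every time interval, whatever the input power and waveform. We then prove that this limit on the total dose gives composable finite-key security against adaptive and entangled light injection into a source with finite memory. Any proof of security against general attacks for the undisturbed source carries over, at an explicit cost. The work is theoretical, and the device has not been built.

## I. Introduction

Quantum key distribution (QKD) lets two parties establish a key whose secrecy follows from physical laws [1]. The guarantee holds only while the hardware behaves as modelled. The receiver can be removed from the list of trusted devices [2], but the transmitter must be protected.

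An eavesdropper, Eve, can shine light into the transmitter to read its modulators (the Trojan-horse attack) [3], seed its laser [4], induce photorefraction [5] or damage its attenuators [6].

Countermeasures include sacrificial isolators [7] and limiters based on thermal defocusing [8], which need about 200 ms to respond [9]. Borisova *et al.* [10] made a fuse from a carboxymethylcellulose film with carbon nanotubes (CMC-CNT). Its attenuation rises irreversibly above 50 mW, and it ignites a fiber fuse at 1–5 W. However, its response is non-monotonic and varies between samples. One sample passed up to 1.9 W and blew only after almost five minutes, and pulsed light was not tested. A later photorefractive microring [11] reacts to tens of microwatts, but takes 85.5 ms to do so at 1 mW. To our knowledge, none of these devices has a transmission bound that holds for every input.

There is also a gap between limiters and security proofs. A slow limiter restricts the energy collected over millions of clock periods, and Eve may spend it wherever she likes. Average constraints have been treated asymptotically [3, 8]. The finite-key Trojan-horse proofs known to us, including recent ones, start from a bound for each round [12, 13].

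Here we address both problems. We rearrange the fuse of Ref. [10] so that destroying the absorber breaks the optical path before the destroying light gets through. We then show that the resulting energy bound suffices for security. In a worked example we obtain a key where no proof based only on the corresponding per-round bound can certify any.

## II. Design of the limiter

The device is shown in Fig. 1. Light from the channel crosses a stretched CMC-CNT thread, travels through a fiber delay line, and is coupled into Alice's apparatus by a small mirror. The thread holds this mirror in alignment against a spring. When the thread parts, the mirror swings away.

```
channel --> thread --> delay line --> mirror --> isolation --> source
              |                         |
              +--- holds in alignment --+
```
*Fig. 1. The limiter. Arrows show the direction of Eve's light.*

An in-line film can be burnt through, leaving a clear path. Here, the loss of either the thread or the mirror removes the path. The thread is narrower than the beam, so that Eve cannot drill a hole in it while its edges carry the load. Carbon-based optical fuses [14], fusible links, and delays ahead of shutters are existing ideas. We combine them to obtain a worst-case bound.

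The thread has cross-section $S$ and occupies $|y|\le l$. We describe its temperature $\theta(y,t)$ by

$$S\,\partial_t u=S\,\partial_y^2\Lambda-g+q. \tag{1}$$

Here $u(\theta)$ is the enthalpy per unit volume above the ambient temperature $\theta_0$, and $\Lambda(\theta)$ is the thermal conductivity integrated from $\theta_0$ to $\theta$. The terms $g$ and $q\ge0$ are the surface heat loss and the absorbed power per unit length. We make three assumptions.

**A1.** Until it trips, the thread absorbs a fraction $a$ of any light that could reach Alice. This absorption is linear and occurs within $|y|\le b<l$. Any additional loss, linear or not, is allowed.

**A2.** The temperature obeys Eq. (1) and never falls below $\theta_0$. The thread trips, at the latest, when some point of it reaches a temperature $\theta_*$. Within a time $\tau$ after the trip, the mirror permanently stops passing light. Below $\theta_*$ we have $u\le u_*$, $\Lambda\le\Lambda_*$ and $g\le g_*$.

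**A3.** The delay line and mirror add neither energy nor photons, and no light bypasses them. Nothing entering the limiter affects the field at the mirror sooner than a delay $\tau_d>\tau$.

Nothing is assumed about the optical behaviour of the thread while it burns.

## III. Attack model

Alice runs a block of $N$ rounds. In round $i$ she chooses a setting $x_i$ from $d$ values. Her *undisturbed* source emits a state with purification $|\psi_i^{x_i}\rangle$, whose purifying part stays with her. We hand all outgoing light directly to Eve, so the limiter's insertion loss counts as channel loss. Backscatter of Alice's own faint signal is neglected.

Let $T$ be the length of the interval in which light must enter the limiter to reach the source during the block. Let $E_{\rm ph}$ be the smallest photon energy that the optics transmits. Theorem 1 below supplies constants $E_0$ and $P_0$ such that an untripped thread absorbs at most

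$$K=\lfloor (E_0+P_0T)/E_{\rm ph}\rfloor$$

photons in this interval.

Behind the limiter is ordinary linear isolation. Let $\gamma$ bound the probability that a photon entering it, in any mode, either reaches the laser or passes a modulator and comes back out. As usual in Trojan-horse analyses [3], we represent this by a loss $\gamma$ in front of the source. Define

$$\kappa=\gamma\,\frac{1-a}{a},\qquad M=\kappa(K+1).$$

We divide time into slots shorter than $\tau_d-\tau$ and purify all randomness. The delay line starts empty, since earlier light plays no part in the block. An attack is any finite sequence of the following steps.

1. **Entry.** Eve submits the light of one slot, in any multimode state, possibly entangled with everything she holds. Each photon is absorbed with probability $a$, and the number absorbed is written to a record that she may read but not alter. If the recorded total, including this slot, is at most $K$, the remaining photons join the line. Otherwise they return to Eve, because by A2 and A3 they would find no mirror.
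2. **Free step.** Eve applies any isometry to her systems and the line that does not increase the number of photons in the line. This covers dispersion, nonlinear propagation and an early trip. Bob's measurements and the classical steps of the protocol are also free steps.
3. **Round $i$.** Some modes leave the line and undergo the loss $\gamma$. The round is *hit* if at least one photon survives. The source applies an isometry $V_i^{x_i}$ to the surviving light and its own memory, and sends its output to Eve.

We assume that the source has finite memory. A hit *marks* a prescribed set of at most $r$ rounds, none earlier than the hit. On any component of the state whose hits leave round $i$ unmarked,

$$V_i^{x}=|\psi_i^{x}\rangle\otimes W_i, \tag{2}$$

where $W_i$ is a fixed isometry independent of $x$. In marked rounds the source may do anything, including revealing its setting.

The model therefore covers Trojan-horse attacks. It also covers seeding of a laser that forgets the seed within $r$ rounds, and it needs no description of the seeded laser.

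## IV. Bounds on the transmitted light

**Theorem 1.** *Assume A1–A3 and put*

$$E_0=\frac{Slu_*}{1-b/l},\qquad P_0=\frac{2S\Lambda_*/l+g_*l}{1-b/l}.$$

*A thread that is untripped at the end of an interval of length $T$ has absorbed at most $E_0+P_0T$ within $|y|\le b$ during that interval. For classical light of any power and waveform arriving during the interval, the transmitted energy satisfies*

$$E_{\rm out}\le\frac{1-a}{a}\,(E_0+P_0T). \tag{3}$$

*Proof.* Multiply Eq. (1) by $f(y)=1-|y|/l$ and integrate by parts:

$$\frac{d}{dt}\int Suf\,dy=\frac Sl\big[\Lambda|_{y=l}+\Lambda|_{y=-l}-2\Lambda|_{y=0}\big]+\int(q-g)f\,dy .$$

Before the trip, $0\le u\le u_*$, $0\le\Lambda\le\Lambda_*$ and $g\le g_*$. Since $\int f\,dy=l$, integration over time gives

$$\iint qf\,dy\,dt\le Slu_*+(2S\Lambda_*/l+g_*l)\,T .$$

The first claim follows because $f\ge1-b/l$ for $|y|\le b$. By A1, the energy that arrives in the interval before the trip is at most $(E_0+P_0T)/a$, and at most a fraction $1-a$ of it passes. By A2 and A3, none of the later light passes. ∎

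The input power does not appear in Eq. (3). All tolerances are one-sided, so variation between samples within them does not affect the bound. If several limiters are placed in series, one sound unit enforces it.

For scale, take a $5\times5$ µm² thread in vacuum with $l=100$ µm and $b=20$ µm. We assume $\theta_0=300$ K, $\theta_*=1300$ K, a conductivity of at most 1 W/(m K), $u_*=4\times10^9$ J/m³ and the black-body value $g_*=3.24$ W/m. Then $E_0=12.5$ µJ and $P_0=1.03$ mW.

This thread intercepts 38% of a Gaussian beam of radius 10 µm. With the 3.6-dB film of Ref. [10], it removes about 21% of the light. We take $a=0.1$ to allow for saturation and spectral variation, which gives

$$E_{\rm out}\le113\ \mu\text{J}+9.3\ \text{mW}\times T .$$

The long-time limit is 200 times below the largest transmission reported in Ref. [10]. As for timing, a stress of 10 MPa in the thread corresponds to a force that moves a 1-µg mirror by 30 µm in 16 µs. A 10-km fiber delays light by at least 33 µs and costs about 2 dB. These are design estimates, not measurements.

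A security proof needs more than Eq. (3), because Eve may send superpositions of different photon numbers and injection times. For $H\subseteq\{1,\dots,N\}$, let $\Psi_H$ be the final vector obtained by projecting the light entering the source onto non-vacuum for $i\in H$ and onto vacuum otherwise. The true final state is $\Psi=\sum_H\Psi_H$.

**Theorem 2.** *For $1<z<1+1/\kappa$, let $G(z)=[1-\kappa(z-1)]^{-(K+1)}$. The following hold for every attack.*

*(i) If the photons entering the source are counted, their total $J$ satisfies $\mathbb E\,z^J\le G(z)$ and $\mathbb E J\le M$.*

*(ii) Without any counting, for every integer $m\ge0$,*

$$\Big\|\sum_{|H|>m}\Psi_H\Big\|^2\le\frac{G(z)}{(z-1)\,z^{m}} . \tag{4}$$

The proof is in Appendix A. The thread acts like the monitoring arm of a beam splitter in QKD with an untrusted source [15], although nobody has to read it. Part (ii) is needed because the real source does not count photons, so different hit patterns can interfere.

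## V. Use in quantum key distribution systems

A protocol is $\varepsilon$-secret if the joint state of Alice's key and Eve's systems is within trace distance $\varepsilon$ of an ideal state. In the ideal state, the key is replaced by an independent uniform string of the same public length. An abort has length zero. We take the classical channel to be authentic.

Fix $0<\delta<1$, and choose an integer $1\le m\le N$ that makes the right side of Eq. (4) at most $\delta^2$. For $\kappa\le10^{-3}$, taking $z=2$ and using $G(2)\le e^{M/(1-\kappa)}$ shows that it suffices to take

$$m=\lceil1.45M+2\log_2(1/\delta)\rceil . \tag{5}$$

**Theorem 3.** *Let $\Delta$ be an integer with*

$$\Delta\ge m\log_2\frac{eNd^{\,r}}{m}+\log_2\frac{2}{\delta^2}. \tag{6}$$

*Suppose that a protocol with the undisturbed source is $2^{-\Delta}$-secret against general attacks. Let Alice and Bob shorten its key by $\Delta$ bits with a fresh two-universal hash, aborting if nothing remains. The resulting protocol is $5\delta$-secret against every attack of Sec. III.*

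The proof is in Appendix B. Correctness enforced by comparing hashes is unaffected, since it does not depend on the attack.

The theorem uses nothing from inside the original security proof. That proof may involve decoy states, variable key length, announcements during the block, or imperfect detectors.

The closest earlier argument that we know is by Marwah and Dupuis [16]. They reduce BB84 with a correlated source to the ideal case by testing a sample of the emitted states. Here no state is tested, and Eve interacts with the source throughout the block. Paying for a reduction with a smaller secrecy parameter and a shorter key also follows the pattern of the postselection technique [17].

**Example.** Consider single-photon BB84 with $s$ key rounds, $s$ test rounds and an error threshold $Q$. Let $\lambda$ bits be disclosed for error correction and verification. For ideal states and basis-independent detection, Tomamichel and Leverrier [18] prove that an $\ell$-bit key has secrecy parameter at most

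$$2\exp\!\Big[-\frac{s^2\xi^2}{2(s+1)}\Big]+\frac12\sqrt{2^{\,\ell+\lambda-s[1-h(Q+\xi)]}}$$

for any $0<\xi<\tfrac12-Q$, where $h$ is the binary entropy. We make each term at most $2^{-\Delta-1}$. Theorem 3 then gives the final key length

$$\ell_{\rm fin}=\big\lfloor s[1-h(Q+\xi)]-\lambda\big\rfloor-3\Delta,\qquad \xi^2\ge\frac{2(s+1)(\Delta+2)\ln2}{s^2}. \tag{7}$$

Take $N=10^{11}$ rounds at 1 GHz and an overall transmittance of $0.005$, including the limiter. Let $s=10^8$, $Q=0.02$, $\lambda=0.17s$, $d=r=4$ and $\delta=2^{-36}$, so that $5\delta<10^{-10}$. With the limiter of Sec. IV and wavelengths up to 2.3 µm, $M\le1.1\times10^{19}\gamma$. Table I evaluates Eqs. (5)–(7).

*Table I. Key length under light injection. The bounds $M$, $\Delta$ and $\xi$ are rounded up, and the key length is rounded down. Without injection, the same protocol gives $0.68s$ bits at secrecy $10^{-10}$.*

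| Isolation $1/\gamma$ | $M$ | $m$ | $\Delta$ | $\xi$ | $\ell_{\rm fin}/s$ | Per-round bound $\mu_1$ |
|---|---|---|---|---|---|---|
| 150 dB | 11 000 | 16 022 | $5.2\times10^5$ | 0.085 | 0.32 | 1.3 |
| 160 dB | 1100 | 1667 | $5.9\times10^4$ | 0.029 | 0.54 | 0.13 |
| 170 dB | 110 | 232 | $9.0\times10^3$ | 0.012 | 0.62 | 0.013 |

The last column is the mean number of leaked photons that Eq. (3) allows in a single round, $\mu_1\approx\kappa E_0/E_{\rm ph}$. A proof that knows only this number must cover a source that reveals its setting with probability $\min(\mu_1,1)$ in every round. In all three rows that probability exceeds the transmittance. Eve could forward only revealed rounds and learn the whole key, so no such proof certifies any key here.

Appendix C shows that the number of bits removed in Theorem 3 is optimal to leading order among statements valid for all protocols. Most of the cost in Table I comes instead from the stricter secrecy parameter, and a protocol-specific analysis may reduce it.

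**Use with an in-line fuse.** The mirror and delay line can be omitted if Alice inspects the absorber after each block and discards the key when it is damaged. It is enough that an undamaged absorber satisfies A1 and has absorbed at most $K$ photons.

Indeed, on the undamaged branch the entry step never diverts light, so this branch is the same as in Sec. III. We may give Eve the inspection result, and discarding the key according to a flag that she holds cannot increase the trace distance. Theorem 3 thus applies to the existing fuse of Ref. [10], once these two properties and a reliable inspection are established for it.

## VI. Conclusion

We have proposed an optical fuse that protects a QKD transmitter in two ways:

- It bounds the transmitted energy for every input power and waveform, because its own destruction breaks the path ahead of the light.
- It bounds the number of disturbed rounds for every quantum attack, which extends existing security proofs to light injection at the cost given by Eq. (6).

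The main limitation is that A1–A3 have not been tested, particularly with ultrashort pulses. Our estimated threshold of about 10 mW is higher than that of Ref. [11]; the gain is the worst-case guarantee. The isolation must keep its value under the dose in Eq. (3). Long-lived effects such as photorefraction fall outside Eq. (2) and must be bounded separately at that dose. The result is not useful for plug-and-play systems, whose signal is itself returned light.

Measuring $a$, $E_0$, $P_0$ and $\tau$ on a prototype is the natural next step.

## Appendix A: Proof of Theorem 2

Put $v=1+\gamma(z-1)$ and $w=1-\kappa(z-1)$. Then $0<w<1<v$ and

$$aw+(1-a)v=1. \tag{8}$$

Let $k$ be the recorded number of absorbed photons and $n$ the number of photons in the line. Define the operator

$$\Omega=w^{\min(k,K+1)}\,v^{\,n}\ \ge\ w^{K+1}=1/G(z).$$

In every round, just before $V_i^{x_i}$, insert a factor $Z(j)$, where $j$ is the number of surviving photons and $|Z(j)|^2\le z^j$. We show that no step increases the expectation of $\Omega$ in the resulting unnormalised vector.

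*Free step.* Let $U$ be the isometry and $\Pi_t$ the projector onto $n\ge t$. Since $U$ adds no photons to the line, $\Pi_tU=\Pi_tU\Pi_t$, and hence $U^\dagger\Pi_tU\le\Pi_t$. The expansion $v^n=1+\sum_{t\ge1}(v^t-v^{t-1})\Pi_t$ gives $U^\dagger v^nU\le v^n$. This holds for each value of the unaltered record, so $U^\dagger\Omega U\le\Omega$.

*Round.* Let $n_i$ be the number of photons taken from the line, and let $B$ be the isometry of the loss $\gamma$. The binomial theorem gives $B^\dagger z^jB=(1-\gamma+\gamma z)^{n_i}=v^{n_i}$. Therefore

$$B^\dagger|Z(j)|^2v^{\,n-n_i}B\le v^n .$$

The isometry $V_i^{x_i}$ touches neither the line nor the record.

*Entry.* If $k>K$, then $\Omega$ is unchanged. Otherwise, let Eve's input contain $n_{\rm in}$ photons. After the step, $\Omega$ is a function of $k$, $n$ and the photon numbers in the absorbed and transmitted modes. Pulled back through the step, it becomes a function of the commuting operators $k$, $n$ and $n_{\rm in}$. This function is the average over independent absorption of each photon with probability $a$, so it suffices to bound a classical average.

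Reveal the photons one at a time, starting from the value $w^kv^n$. Multiply by $w$ for an absorbed photon and by $v$ for a transmitted one. Stop when the photons run out or the absorbed total reaches $K+1$. By Eq. (8) this is a stopped martingale of finite length, so its final mean is $w^kv^n$.

If the total stays at most $K$, the final value equals the new value of $\Omega$. Otherwise it is at least $w^{K+1}v^n$, which is the new value of $\Omega$ because the slot is diverted. The average of $\Omega$ is thus at most $w^kv^n$.

Initially $\Omega=1$. Consequently the final vector $\Psi_Z$ satisfies

$$\|\Psi_Z\|^2\le G(z). \tag{9}$$

For (i), record each $j$ and take $Z(j)=z^{j/2}$. Different records are orthogonal, so $\|\Psi_Z\|^2=\mathbb E\,z^J$. Since $z^J\ge1+(z-1)J$, letting $z\to1$ gives $\mathbb EJ\le G'(1)=M$.

For (ii), take $Z(0)=1$ and $Z(j)=\sqrt z\,e^{i\varphi}$ for $j\ge1$. With $\Psi^{(t)}=\sum_{|H|=t}\Psi_H$, we have

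$$\Psi_Z=\sum_tz^{t/2}e^{it\varphi}\,\Psi^{(t)}.$$

Averaging Eq. (9) over $\varphi$ gives $\sum_tz^t\|\Psi^{(t)}\|^2\le G(z)$. By the triangle and Cauchy–Schwarz inequalities,

$$\Big\|\sum_{t>m}\Psi^{(t)}\Big\|^2\le\Big(\sum_{t>m}z^{-t}\Big)\sum_tz^t\|\Psi^{(t)}\|^2\le\frac{G(z)}{(z-1)z^m}.\qquad∎$$

## Appendix B: Proof of Theorem 3

Consider the moment before the additional hash. For a vector $\Phi$, write $[\Phi]$ for the reduction of $|\Phi\rangle\langle\Phi|$ to Alice's key and Eve's systems, including the public transcript. Put

$$\Psi'=\sum_{|H|\le m}\Psi_H,\qquad D=\sum_{|H|\le m}d^{\,r|H|}\le\Big(\frac{eNd^{\,r}}{m}\Big)^m .$$

Theorem 2 gives $\|\Psi-\Psi'\|\le\delta$, and Eq. (6) gives $2D\,2^{-\Delta}\le\delta^2$.

*Step 1: an attack without injection.* Consider an adversary facing the undisturbed source. She runs Eve, the limiter, the isolation and the source's memory in her own laboratory. In each round she measures whether her copy is hit. Marks never precede hits, so she knows whether the current round is marked.

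- In an unmarked round, she applies $W_i$ and uses Alice's real signal.
- In a marked round, she discards the real signal, guesses a setting $x_i'$ uniformly, and applies $V_i^{x_i'}$ herself.

At the end she keeps only the simulated Eve's systems. This is an ordinary attack that respects the time order of the protocol. Let $\sigma$ be its output state and $\sigma_*$ the corresponding ideal state. By hypothesis, $\|\sigma-\sigma_*\|_1\le2\cdot2^{-\Delta}$.

The state $\sigma$ is a sum of positive terms labelled by Alice's settings, the hit set $H$ and the guesses. For any settings and any $H$, the term in which all guesses are right carries a factor of at least $d^{-r|H|}$. By Eq. (2), this term otherwise evolves exactly like the component $H$ of the real attack. Dropping the other terms gives

$$\sigma\ge\sum_{|H|\le m}d^{-r|H|}\,[\Psi_H].$$

We now compare a superposition with a mixture, as in Refs. [19, 20]. For every vector $\chi$, the Cauchy–Schwarz inequality gives

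$$|\langle\chi|\Psi'\rangle|^2\le D\sum_{|H|\le m}d^{-r|H|}\,|\langle\chi|\Psi_H\rangle|^2 .$$

Hence $[\Psi']\le D\sigma$.

*Step 2: a nearby state dominated by the ideal one.* Regard vectors as Hilbert–Schmidt operators from the traced-out space to the retained one, so that $[\Phi]=\Phi\Phi^\dagger$. Douglas's lemma [21] states that $XX^\dagger\le D\,YY^\dagger$ implies $X=YC$ for some $C$ with $\|C\|\le\sqrt D$. Thus $\Psi'=\sqrt\sigma\,C$.

Set $\Phi=\sqrt{\sigma_*}\,C$, so that $[\Phi]\le D\sigma_*$. The Powers–Størmer inequality [22] states that $\|\sqrt\sigma-\sqrt{\sigma_*}\|_2^2\le\|\sigma-\sigma_*\|_1$. It yields

$$\|\Psi'-\Phi\|\le\sqrt{2D\,2^{-\Delta}}\le\delta .$$

Therefore $\|\Psi-\Phi\|\le2\delta$. If $\|\Phi\|>1$, rescale $\Phi$ to unit norm. This preserves the domination and does not increase its distance from $\Psi$. With $\phi=[\Phi]$ we obtain

$$\operatorname{Tr}\phi\le1,\qquad\phi\le D\sigma_*,\qquad\tfrac12\big\|[\Psi]-\phi\big\|_1\le2\delta . \tag{10}$$

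Measuring the key and its length leaves $[\Psi]$ and $\sigma_*$ unchanged and preserves Eq. (10). We may therefore take both to be classical in $\phi$.

*Step 3: hashing.* We use the leftover hash lemma [19, 23] in the following form. If a classical-quantum operator satisfies $0\le\phi\le\mathbb 1\otimes\omega$, then two-universal hashing to $\ell'$ bits leaves it within trace distance $\frac12\sqrt{2^{\ell'}\operatorname{Tr}\omega\,\operatorname{Tr}\phi}$ of its ideal version.

Let $p_\ell$ be the probability of key length $\ell$ in $\sigma_*$, and let $\phi_\ell$ be the part of $\phi$ with that length. By Eq. (10), the lemma applies to $\phi_\ell$ with $\operatorname{Tr}\omega=D\,2^{-\ell}p_\ell$ and $\ell'=\ell-\Delta$. Lengths $\ell\le\Delta$ lead to an abort and contribute nothing. The total distance for $\phi$ is at most

$$\tfrac12\sqrt{D\,2^{-\Delta}}\sum_\ell\sqrt{p_\ell\operatorname{Tr}\phi_\ell}\le\frac{\delta}{2\sqrt2}.$$

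Replacing $\phi$ by $[\Psi]$ moves the hashed state and its ideal version by at most $2\delta$ each. The secrecy parameter is therefore below $5\delta$. ∎

## Appendix C: Number of bits that must be removed

Let $N\to\infty$ with $\kappa$ fixed, $M/N\to\mu\in(0,1)$ and $\delta=1/N$. Taking $z=1+M^{-1/2}$ in Eq. (4) allows $m=M(1+o(1))$. For $d=2$ and $r=1$, Theorem 3 then removes $\mu\log_2(2e/\mu)+o(1)$ bits per round.

For the converse, consider a degenerate protocol in which Bob already knows Alice's $N$ uniform bits, the signals carry no information, and these bits form the key. It is perfectly secret with an undisturbed source.

Let the source return injected light with phase $\pi x_i$, and let the thread trip exactly when the absorbed total exceeds $K$. Eve sends equal coherent pulses whose mean absorbed total is $K-K^{2/3}$. With probability tending to one the thread survives, and she receives $|\pm\sqrt{\mu+o(1)}\rangle$ in each round.

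Her Holevo information per bit tends to $h\big((1-e^{-2\mu})/2\big)$. By continuity of the conditional entropy, a key with vanishing secrecy parameter must be shortened by at least this amount per round, up to $o(1)$. As $\mu\to0$, both the required and the achieved amounts equal $\mu\log_2(1/\mu)\,(1+o(1))$. ∎
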